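\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Q{\mathbb{Q}}

\begin{document}

\title{{\bf Newforms with large coefficient fields via an eta product}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this note we will use the product $\eta(uz)^2\eta(vz)^2$ to give a
short proof of the two main theorems of Dieulefait, Jim\'enez-Urroz and
Ribet on coefficient fields (cf. \cite{DJR}, Theorems 1 and 4).
Throughout, newforms are normalized and have weight $2$ and trivial
nebentypus, and $\Q_f$ is the field generated by the Fourier
coefficients $a_n(f)$ of $f$. The first theorem concerns square-free
levels:

\begin{thm}\label{sf}
For all positive integers $B$ and $t$ there is a newform $f$ with
$[\Q_f:\Q]>B$ whose level is a product of exactly $t$ distinct primes.
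\end{thm}

The proof in \cite{DJR} uses Mazur's work on the Eisenstein ideal for
$t=1$, and adds a result of Ogg for $t=2$. For $t\ge3$ it uses Chen's
theorem, the modularity of Frey curves, level lowering and level raising.

The second theorem concerns levels that are square-free away from $2$.
It is proved in \cite{DJR} for some $\alpha\in\{5,8\}$, by means of
$\Q$-curves and an extension of the Friedlander--Iwaniec theorem to the
values of $(x^4+y^2)/c$. We neither use nor reprove that sieve result,
and our argument allows $\alpha$ to be prescribed:

\begin{thm}\label{asf}
For all positive integers $B$ and $t$ and every integer $\alpha\ge5$
there is a newform $f$ with $[\Q_f:\Q]>B$ whose level is $2^\alpha$ times
a product of exactly $t$ distinct odd primes.
\end{thm}

Both theorems can also be reached through Serre's equidistribution
theorem for Hecke eigenvalues (cf. \cite{Se}; see
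\cite{Ro,MS,BPR,KMRX} for effective versions). That route gives more:
by \cite{BPR}, every large level $L$ prime to $3$ has a newform of degree
$\gg\log\log L$. It requires the Eichler--Selberg trace formula,
estimates for its terms, and an inversion to isolate the new subspace.
For prime levels congruent to $7$ modulo $8$ there is a further proof,
due to Lipnowski and Schaeffer (cf. \cite{LS}), based on class groups
and congruences with forms of weight one.

The proof below uses no trace formula, no Galois representations and no
congruences between forms. It needs only the classical properties of
$\eta$, the basic theory of newforms, and Dirichlet's theorem on primes
in progressions. The idea is that if a cusp form vanishes at infinity to
an order divisible by $3^k$, then $k$ successive applications of $T_3$
lower this order each time. So $T_3$ has more than $k$ distinct
eigenvalues, and for large $k$ they cannot all have small degree. An eta
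product provides such a form (section 2), and its $q$-expansion shows
that the newforms in it have the right level (sections 3 and 4).

The step from many eigenvalues to one of large degree is the one taken
in \cite{Se}. The tests for newness in sections 3 and 4 are variants of
standard ones (cf. \cite{AL,Li}; see also \cite{BP}). The identity
$U_r^2F=F$ of section 3 is the familiar behaviour of a theta series
whose quadratic form is anisotropic at $r$, as in Eichler's work on the
basis problem (cf. \cite{Ei}). What we have not seen elsewhere is the
use of an eta product and its order of vanishing for this problem.

\section{Theorem \ref{sf} in prime level: the order of vanishing at
infinity}

Let $S(L)$ be the space of cusp forms of weight $2$ on $\Gamma_0(L)$, and
put $q=e^{2\pi iz}$. The {\it order} of a non-zero cusp form
$g=\sum c_nq^n$ is the least $n$ with $c_n\ne0$. For a prime $r$ we write
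$$
U_rg=\sum c_{rn}q^n,\qquad T_rg=U_rg+r\,g(rz).
$$
We will use the following textbook facts (cf. \cite{AL} and \cite{DS},
\S5.8 and \S6.5).

\begin{itemize}
\item[(a)] A newform $f$ of level $L_f$ satisfies $T_rf=a_r(f)f$ for
$r\nmid L_f$, and $U_rf=a_r(f)f$ for $r\mid L_f$. Its coefficients are
algebraic integers, $\Q_f$ is a number field, and its Galois conjugates
are newforms of level $L_f$.
\item[(b)] We have $S(L)=\bigoplus_fV_f$, where $f$ runs over the
finitely many newforms with $L_f\mid L$, and $V_f$ is spanned by the
$f(dz)$ with $d\mid L/L_f$. The sum is orthogonal for the Petersson
product. For $r\nmid L$, the operator $T_r$ acts on $V_f$ as the scalar
$a_r(f)$.
\end{itemize}

For $F\in S(L)$ we write $F=\sum F_f$ with $F_f\in V_f$, and say that $f$
{\it occurs} in $F$ if $F_f\ne0$. The only estimate we need is the
following weak form of $|a_r(f)|\le2\sqrt r$. Its elementary proof is
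recalled in section 5.

\begin{lem}\label{bound}
If $f$ is a newform and $r\nmid L_f$ is prime, then $|a_r(f)|<r+1$.
\end{lem}

All our large fields come from the next observation.

\begin{prop}\label{key}
For every $B$ there is an integer $k=k(B)$ with the following property.
If $3\nmid L$ and $F\in S(L)$ is a non-zero form whose order is divisible
by $3^k$, then some newform $f$ occurring in $F$ has $[\Q_f:\Q]>B$.
\end{prop}

{\it Proof:} Let $\Sigma$ be the set of algebraic integers of degree at
most $B$ all of whose conjugates have absolute value less than $4$. It
is finite, since their minimal polynomials have bounded degree and
bounded integer coefficients. Put $k=\#\Sigma$ and
$P(X)=\prod_{\theta\in\Sigma}(X-\theta)$.

If $g$ has order $3n$, then $U_3g$ has order $n$ and $g(3z)$ has order
$9n$, so $T_3g$ has order $n$. Hence, if $F$ has order $m$, the forms
$F,T_3F,\dots,T_3^kF$ have the distinct orders $m,m/3,\dots,m/3^k$ and
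are linearly independent. As $P$ has degree $k$, we get
$$
0\ne P(T_3)F=\sum_fP(a_3(f))\,F_f.
$$
So $a_3(f)\notin\Sigma$ for some $f$ occurring in $F$. By (a) and Lemma
\ref{bound}, $a_3(f)$ is an algebraic integer all of whose conjugates
have absolute value less than $4$. Its degree therefore exceeds $B$.
\hfill$\square$

\medskip

Now let $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$. For positive integers
$u,v$ with $12\mid u+v$ we put
\begin{equation}\label{F}
F_{u,v}=\eta(uz)^2\eta(vz)^2
=q^{(u+v)/12}\prod_{n\ge1}(1-q^{un})^2(1-q^{vn})^2.
\end{equation}
By the usual criterion (cf. \cite{On}, Theorem 1.64), a product
$\prod_{\delta\mid L}\eta(\delta z)^{e_\delta}$ with $\sum e_\delta=4$
transforms with weight $2$ and trivial character under $\Gamma_0(L)$ if
$24$ divides both $\sum\delta e_\delta$ and $\sum(L/\delta)e_\delta$, and
$\prod\delta^{e_\delta}$ is a square. For $F_{u,v}$ and $L=uv$, both sums
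are $2(u+v)$ and the product is $(uv)^2$. Moreover
$F_{u,v}^{12}=\Delta(uz)\Delta(vz)$ vanishes at every cusp. Thus
$$
F_{u,v}\in S(uv),\quad\text{and its order is }(u+v)/12.
$$

The case $t=1$ of Theorem \ref{sf} is now immediate. Take $k=k(B)$ and,
by Dirichlet's theorem, a prime $p\equiv-1\pmod{12\cdot3^k}$.
Proposition \ref{key}, applied to $F_{1,p}$, gives a newform $f$ of level
dividing $p$ with $[\Q_f:\Q]>B$. Its level is $p$ because $S(1)=0$.

\section{Sums of two squares, and the case $t\ge2$ of Theorem \ref{sf}}

In composite level we must make sure that the newform we find does not
come from a smaller level.

\begin{lem}\label{odd}
Let $r>3$ be a prime with $r\equiv3\pmod4$. Suppose that $r\nmid u$ and
that $r$ divides $v$ exactly once. Then $r$ divides the level of every
newform occurring in $F=F_{u,v}$.
\end{lem}

{\it Proof:} Euler's pentagonal number theorem says that
$\eta(z)=\sum_{x\ge1}\chi(x)q^{x^2/24}$, where $\chi$ is the quadratic
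character of conductor $12$. So the $n$-th coefficient $c_n$ of $F$ is
the sum of $\chi(x_1x_2x_3x_4)$ over the solutions in positive integers
of
$$
u(x_1^2+x_2^2)+v(x_3^2+x_4^2)=24n.
$$
Since $-1$ is not a square modulo $r$, the prime $r$ divides $x^2+y^2$
only if it divides both $x$ and $y$. Consider a solution with $r^2n$ in
place of $n$. Reducing modulo $r$ shows that $r$ divides $x_1$ and
$x_2$. Reducing modulo $r^2$ then shows that $r$ divides $x_3^2+x_4^2$,
hence $x_3$ and $x_4$. The solutions for $r^2n$ are thus exactly $r$
times the solutions for $n$. As $\chi(r)^4=1$, we get $c_{r^2n}=c_n$,
that is,
$$
U_r^2F=F.
$$

Next we compute $U_r$ on each summand $V_f$ of $S(uv)$. If $r\mid L_f$,
then $r\nmid uv/L_f$, and $U_r$ acts on $V_f$ as the scalar $a_r(f)$. If
$r\nmid L_f$, then $V_f$ is spanned by pairs $g=f(dz)$, $h=f(rdz)$ with
$r\nmid d$, and (a) gives
$$
U_rg=a_r(f)g-rh,\qquad U_rh=g.
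$$
In both cases $U_r$ preserves $V_f$, so $(U_r^2-1)F_f=0$ for every $f$.
In the second case $U_r$ is annihilated on $V_f$ by the polynomial
$X^2-a_r(f)X+r$. Neither $1$ nor $-1$ is a root of it, because
$a_r(f)\ne\pm(r+1)$ by Lemma \ref{bound}. Hence $U_r^2-1$ is invertible
on $V_f$, and $F_f=0$. \hfill$\square$

\medskip

To prove Theorem \ref{sf}, fix a product $M$ of $t-1$ distinct primes,
all greater than $3$ and congruent to $3$ modulo $4$. There are finitely
many newforms of level $M$, so after increasing $B$ we may assume that
their coefficient fields all have degree at most $B$. Take $k=k(B)$ and,
by Dirichlet's theorem, a prime $p\nmid M$ with
$$
Mp\equiv-1\pmod{12\cdot3^k}.
$$
By Proposition \ref{key}, a newform $f$ with $[\Q_f:\Q]>B$ occurs in
$F_{1,Mp}$. By Lemma \ref{odd} its level is $M$ or $Mp$, and our
assumption on $B$ excludes $M$. This proves Theorem \ref{sf}.

\section{The proof of Theorem \ref{asf}}

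We argue in the same way, now with $u=4$. The power of $2$ in the level
is controlled by the following lemma.

\begin{lem}\label{two}
Suppose that $u$ and $v$ are even and that $(u+v)/12$ is odd, and put
$L=uv$. Then no newform of level dividing $L/2$ occurs in $F=F_{u,v}$.
\end{lem}

{\it Proof:} The maps $z\mapsto z+\frac12$ and $z\mapsto-1/(Lz)$
normalize $\Gamma_0(L)$, the first because $4\mid L$. They therefore
induce isometries of $S(L)$ for the Petersson product, namely
$$
(\tau g)(z)=g(z+\tfrac12),\qquad
(W_Lg)(z)=\frac1{Lz^2}\,g\Bigl(\frac{-1}{Lz}\Bigr).
$$
By (\ref{F}) only odd powers of $q$ appear in $F$, so $\tau F=-F$. The
formula $\eta(-1/z)^2=-iz\,\eta(z)^2$ gives $W_LF=-F$.

For every $g\in S(L/2)$ the form $g(2z)$ is fixed by $\tau$, so it is
orthogonal to $F$. This applies in particular to
$(W_Lg)(z)=2(W_{L/2}\,g)(2z)$, whence also
$\langle F,g\rangle=-\langle F,W_Lg\rangle=0$.

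Now suppose that $L_f\mid L/2$. Each generator $f(dz)$ of $V_f$ has the
form $g(z)$ (if $d$ is odd) or $g(2z)$ (if $d$ is even) with
$g\in S(L/2)$. So $F$ is orthogonal to $V_f$, and $F_f=0$ by (b).
\hfill$\square$

\medskip

Fix $\alpha\ge5$, and take $M$ as in section 3, with $M=1$ if $t=1$.
After increasing $B$ we may assume that the coefficient fields of all
newforms of level $2^\alpha M$ have degree at most $B$. Take $k=k(B)$
and a prime $p\nmid 6M$ with
$$
2^{\alpha-4}Mp\equiv-1\pmod{3^{k+1}}.
$$
Put $u=4$ and $v=2^{\alpha-2}Mp$. Then $uv=2^\alpha Mp$ is prime to $3$,
and
$$
\frac{u+v}{12}=\frac{1+2^{\alpha-4}Mp}{3}
$$
is an odd multiple of $3^k$. By Proposition \ref{key}, a newform $f$ with
$[\Q_f:\Q]>B$ occurs in $F_{u,v}$. Its level divides $2^\alpha Mp$, is
divisible by $M$ by Lemma \ref{odd}, and is divisible by $2^\alpha$ by
Lemma \ref{two}. Our assumption on $B$ excludes $2^\alpha M$, so the
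level is $2^\alpha Mp$. This proves Theorem \ref{asf}.

\section{Proof of Lemma \ref{bound}}

We use a standard maximum argument. The function
$\phi(z)={\rm Im}(z)\,|f(z)|$ is invariant under $\Gamma_0(L_f)$ and
tends to $0$ at the cusps, so it attains a maximum $\mu>0$ at some point
$z$ of the upper half plane. Since $\phi(r^nz)\to0$ as $n\to\infty$, we
may replace $z$ by a suitable $r^nz$ and assume that $\phi(z)=\mu$ and
$\phi(rz)<\mu$. The relation $T_rf=a_r(f)f$ reads
$$
a_r(f)f(z)=rf(rz)+\frac1r\sum_{j=0}^{r-1}f\Bigl(\frac{z+j}r\Bigr).
$$
Taking absolute values and multiplying by ${\rm Im}(z)$, we obtain
$$
|a_r(f)|\,\mu\le\phi(rz)+\sum_{j=0}^{r-1}\phi\Bigl(\frac{z+j}r\Bigr)
<(r+1)\mu,
$$
which proves the lemma.

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin, J. Lehner, Hecke operators on
$\Gamma_0(m)$. Math. Ann. 185 (1970), 134--160.

\bibitem{BP} E. M. Baruch, S. Purkait, Hecke algebras, new vectors and
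new forms on $\Gamma_0(m)$. arXiv:1503.02767.

\bibitem{BPR} S. Bettin, C. Perret-Gentil, M. Radziwi{\l}{\l}, A note on
the dimension of the largest simple Hecke submodule. arXiv:1810.02006.

\bibitem{DS} F. Diamond, J. Shurman, A First Course in Modular Forms.
Graduate Texts in Mathematics 228, Springer, 2005.

\bibitem{DJR} L. V. Dieulefait, J. Jim\'enez-Urroz, K. A. Ribet, Modular
forms with large coefficient fields via congruences. Res. Number Theory
1 (2015); arXiv:1111.5592.

\bibitem{Ei} M. Eichler, The basis problem for modular forms and the
traces of the Hecke operators. In Modular Functions of One Variable I,
Lecture Notes in Math. 320, Springer, 1973, 75--151.

\bibitem{KMRX} A. J. Kumar, S. Mondal, E. Ross, H. Xue, Effective Hecke
eigenvalue equidistribution over the Atkin--Lehner subspaces.
arXiv:2609.17806.

\bibitem{Li} W.-C. W. Li, Newforms and functional equations. Math. Ann.
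212 (1975), 285--315.

\bibitem{LS} M. Lipnowski, G. J. Schaeffer, Detecting large simple
rational Hecke modules for $\Gamma_0(N)$ via congruences.
arXiv:1610.09690.

\bibitem{MS} M. R. Murty, K. Sinha, Effective equidistribution of
eigenvalues of Hecke operators. J. Number Theory 129 (2009), 681--714.

\bibitem{On} K. Ono, The Web of Modularity: Arithmetic of the
Coefficients of Modular Forms and $q$-series. CBMS Regional Conference
Series in Mathematics 102, Amer. Math. Soc., 2004.

\bibitem{Ro} E. Royer, Facteurs $\Q$-simples de $J_0(N)$ de grande
dimension et de grand rang. Bull. Soc. Math. France 128 (2000),
219--248.

\bibitem{Se} J.-P. Serre, R\'epartition asymptotique des valeurs propres
de l'op\'erateur de Hecke $T_p$. J. Amer. Math. Soc. 10 (1997), 75--102.

\end{thebibliography}
\end{document}
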